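\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Hyperbolicity of Jensen polynomials]{A short proof of effective hyperbolicity for the Jensen polynomials of the Riemann xi-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Griffin, Ono, Rolen, Thorner, Tripp, and Wagner proved that the Jensen polynomial $J^{d,n}(X)$ of the Riemann xi-function is hyperbolic when $n\geq ce^{d/2}$. We give a short, self-contained proof. It uses neither asymptotics for the Taylor coefficients of $\xi(s)$ nor the theorem of P\'olya--Wiman type behind the later proof of Kim and Lee. Their place is taken by a telescoping product of logarithmic derivatives at a single point. The argument gives hyperbolicity for $d$ up to a constant times $n/(\log n)^2$, and a small addition extends this to $n^2/(\log n)^4$.
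\end{abstract}

\keywords{Riemann xi-function, Jensen polynomial, Gauss--Lucas theorem}

\maketitle

\section{Introduction and Statement of Results}

Riemann's function $\xi(s):=\frac12 s(s-1)\pi^{-s/2}\Gamma(\frac s2)\zeta(s)$ is entire, real on the real axis, and invariant under $s\mapsto 1-s$. Hence
\begin{equation}\label{eq:F}
F(z):=\xi\Big(\frac12+\sqrt z\Big)=\sum_{j=0}^\infty\frac{\gamma(j)}{j!}z^j
\end{equation}
is an entire function with real coefficients. Its Jensen polynomial of degree $d$ and shift $n$ is
\begin{equation}\label{eq:J}
J^{d,n}(X):=\sum_{j=0}^d\binom dj\gamma(n+j)X^j.
\end{equation}

Call a real polynomial \emph{hyperbolic} when it has no nonreal zero. By a theorem of P\'olya \cite{Polya}, the Riemann hypothesis holds exactly when every $J^{d,n}(X)$ is hyperbolic. Hyperbolicity for all shifts was established for $d=2$ by Csordas, Norfolk, and Varga \cite{CNV}, for $d=3$ by Dimitrov and Lucas \cite{DL}, and for $d\leq 2\times10^{17}$ by Chasse \cite{Chasse}.

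In the other direction, Griffin, Ono, Rolen, and Zagier \cite{GORZ} settled each fixed degree for all large shifts. The main theorem of Griffin, Ono, Rolen, Thorner, Tripp, and Wagner \cite[Theorem 1.1]{GORTTW} says that $n\geq ce^{d/2}$ is large enough. Its proof continues a saddle-point formula for $\gamma(n)$ to complex $n$, derives uniform estimates for the Hermite expansion of $J^{d,n}(X)$, and applies a criterion of Tur\'an. Holland \cite{Holland} has pushed the asymptotic approach to the range $n^3\log^2(n+2)\gg d^5$.

The shortest earlier proof that we know is that of Kim and Lee \cite{KL}. Their range $n\gg_\varepsilon d^{1/2+\varepsilon}$ is also the best on record (see \cite{Ono}). They deduce it from two quoted results. One is a theorem of Obreschkoff \cite{Obreschkoff}, which gives hyperbolicity once the zeros of $F^{(n)}$ lie in a narrow sector. The other, which carries the analytic difficulty, is a quantitative theorem of P\'olya--Wiman type due to Kim \cite[Theorem 1]{Kim96}. It shows that the \emph{nonreal} zeros of $F^{(n)}$ are far from the origin.

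Our observation is that the second result is not needed, because there is no reason to separate real zeros from nonreal ones. \emph{All} zeros of $F^{(n)}$ are far from the origin, for a simple reason. If one were close, the Gauss--Lucas theorem would give every earlier derivative a close zero too. Each ratio $F^{(k+1)}(1)/F^{(k)}(1)$ with $k<n$ would then be bounded below, and their product would violate Cauchy's estimate for $F^{(n)}(1)$. This leads to the following theorem, whose second assertion is \cite[Theorem 1.1]{GORTTW}.

\begin{theorem}\label{thm:main}
There is a constant $a>0$ such that $J^{d,n}(X)$ is hyperbolic whenever $n\geq2$ and $1\leq d\leq an/(\log n)^2$. In particular, for some constant $c>0$, it is hyperbolic whenever $d\geq1$ and $n\geq ce^{d/2}$.
\end{theorem}

The next theorem is not used in the proof of Theorem \ref{thm:main}. It shows that the same approach recovers the range of Kim and Lee, with a power of a logarithm in place of $d^\varepsilon$.

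\begin{theorem}\label{thm:second}
There is a constant $b>0$ such that $J^{d,n}(X)$ is hyperbolic whenever $n\geq2$ and $1\leq d\leq bn^2/(\log n)^4$.
\end{theorem}

\begin{remarks}~
\begin{enumerate}
\item All constants are effectively computable. We use no numerical information about zeros, and not even the positivity of $\gamma(j)$. The proofs therefore apply unchanged to the xi-function of a number field, with constants depending on the field.
\item The reduction to a sector is not new. Obreschkoff's theorem was applied to $\xi(s)$ by Chasse \cite{Chasse}, and the Gauss--Lucas theorem is used in \cite[Section 5]{GORTTW} and \cite{KL} to pass a fixed sector on to derivatives. The parabola in Lemma \ref{lem:GL} and the plan of letting the sector shrink with $n$ are in \cite{KL}. The motion of the extreme zero under differentiation is studied, for functions with only real zeros, in \cite{HNS}. What we add is the replacement of Kim's theorem by Lemma \ref{lem:drift}.
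\item Like \cite{KL}, and unlike \cite{GORZ,GORTTW}, our argument says nothing about the approximation of $J^{d,n}(X)$ by Hermite polynomials.
\end{enumerate}
\end{remarks}

Section \ref{sec:main} derives Theorem \ref{thm:main} from Lemmas \ref{lem:drift} and \ref{lem:sector}, whose proofs occupy Sections \ref{sec:drift} and \ref{sec:sector}. Theorem \ref{thm:second} is treated in Section \ref{sec:second}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Notation and preliminaries}

We use two textbook facts about $\xi(s)$ \cite[Chapters 8 and 12]{Davenport}: its zeros satisfy $0\leq\re(s)\leq1$, and $|\xi(s)|\leq\exp(O(|s|\log|s|))$ for $|s|\geq2$. The definition of $\xi(s)$ shows that $F(1)=\xi(\frac32)>0$. It also shows that $\xi(s)$ grows faster than any power of $s$ as $s\to+\infty$, so $F$ is not a polynomial.

For $n\geq2$, put $R_n:=(n/\log n)^2\geq e^2$. If $|z-1|\leq2R_n$, then $|\frac12+\sqrt z|\leq2n/\log n$. The growth bound therefore gives an absolute constant $C\geq1$ such that
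\begin{equation}\label{eq:growth}
|F(z)|\leq C^nF(1)\qquad\text{for } n\geq2 \text{ and } |z-1|\leq2R_n.
\end{equation}

Hadamard's factorization theorem states that an entire function $f\not\equiv0$ of order less than $1$ has the form $Az^m\prod_{\rho\neq0}(1-z/\rho)$ with $\sum_{\rho\neq0}|\rho|^{-1}<\infty$, where $\rho$ runs over the zeros of $f$ with multiplicity. The function $F$ has order at most $\frac12$, and hence so do its derivatives. Thus every $F^{(k)}$ has zeros, and
\begin{equation}\label{eq:logder}
\frac{F^{(k+1)}(z)}{F^{(k)}(z)}=\sum_{F^{(k)}(\rho)=0}\frac1{z-\rho}.
\end{equation}

\begin{lemma}\label{lem:GL}
For each $k\geq0$, every zero $x+iy$ of $F^{(k)}$ satisfies
\begin{equation}\label{eq:parabola}
y^2\leq\tfrac14-x.
\end{equation}
The real parts of these zeros have a maximum $x_k$, and $\frac14\geq x_0\geq x_1\geq x_2\geq\cdots$.
\end{lemma}

\begin{proof}
We recall the Gauss--Lucas argument. Suppose that a closed convex set $K$ contains the zeros $\rho$ of $F^{(k)}$, and let $z\notin K$. The numbers $z-\rho$ lie in an open half-plane bounded by a line through $0$. The same is then true of their reciprocals, so the sum \eqref{eq:logder} is nonzero. Hence $K$ contains the zeros of $F^{(k+1)}$.

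A zero of $F$ has the form $x+iy=(\sigma+it)^2$ with $\sigma,t$ real and $|\sigma|\leq\frac12$, so that
\[
y^2=4\sigma^2t^2\leq t^2=\sigma^2-x\leq\tfrac14-x.
\]
The region \eqref{eq:parabola} is closed and convex, so it contains the zeros of every $F^{(k)}$. It meets each half-plane $\re(z)\geq T$ in a compact set, so $x_k$ exists. Taking $K=\{z:\re(z)\leq x_k\}$ gives $x_{k+1}\leq x_k$.
\end{proof}

The key point is that $x_n$ tends to $-\infty$ at a definite rate.

\begin{lemma}\label{lem:drift}
If $n\geq2$ and $C$ is as in \eqref{eq:growth}, then $2-x_n\geq\dfrac{n}{C(\log n)^2}$.
\end{lemma}

We also need the following form of Obreschkoff's theorem (compare \cite[Theorem 3.6]{Chasse} and \cite[Theorem 3]{KL}). We prove it in full in Section \ref{sec:sector}.

\begin{lemma}\label{lem:sector}
Let $d\geq1$, and let $f$ be an entire function of order less than $1$ with real Taylor coefficients. If every zero $x+iy$ of $f$ satisfies $dy^2<x^2$, then $\sum_{j=0}^d\binom djf^{(j)}(0)X^j$ is hyperbolic.
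\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}

Take $a=1/(4C)$, and suppose that $n\geq2$ and $1\leq d\leq an/(\log n)^2$. Lemma \ref{lem:drift} gives $2-x_n\geq4d\geq d+3$. Every zero $x+iy$ of $F^{(n)}$ therefore has $x\leq-(d+1)$, and \eqref{eq:parabola} yields
\[
dy^2\leq d|x|+\frac d4<(d+1)|x|\leq x^2.
\]
By Lemma \ref{lem:sector} with $f=F^{(n)}$, the polynomial $J^{d,n}(X)$ is hyperbolic.

For the second assertion, choose $c\geq2$ so that $2\log n\leq an/(\log n)^2$ for all $n\geq c$. If $n\geq ce^{d/2}$, then $n\geq c$ and $d\leq2\log n$, so the first assertion applies. \qed

\section{Proof of Lemma \ref{lem:drift}}\label{sec:drift}

Let $0\leq k<n$. By \eqref{eq:parabola}, we have $F^{(k)}(1)\neq0$, and each zero $\rho=x+iy$ of $F^{(k)}$ satisfies $y^2<1-x$. Hence
\[
\re\frac1{1-\rho}=\frac{1-x}{(1-x)^2+y^2}\geq\frac1{2-x}>0.
\]
Put $z=1$ in \eqref{eq:logder}, where the left side is then real. Taking real parts and keeping a single zero with real part $x_k$, we get
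\[
\frac{F^{(k+1)}(1)}{F^{(k)}(1)}\geq\frac1{2-x_k}\geq\frac1{2-x_n}.
\]
Multiply these inequalities over $0\leq k<n$, and apply Cauchy's estimate on the circle $|z-1|=R_n$. By \eqref{eq:growth},
\[
\frac1{(2-x_n)^n}\leq\frac{F^{(n)}(1)}{F(1)}\leq\frac{n!\,C^n}{R_n^n}\leq\Big(\frac{Cn}{R_n}\Big)^n=\Big(\frac{C(\log n)^2}{n}\Big)^n.
\]
Taking $n$-th roots proves the lemma. \qed

\section{Proof of Lemma \ref{lem:sector}}\label{sec:sector}

Let $D$ denote differentiation in $X$, and let $\mathcal H$ be the set of hyperbolic polynomials of degree exactly $d$. By continuity of roots, a coefficientwise limit of elements of $\mathcal H$ lies in $\mathcal H$ if it has degree $d$.

We claim that if $p\in\mathcal H$ and $x,y$ are real numbers with $dy^2<x^2$, then
\[
(D-x)p\in\mathcal H\qquad\text{and}\qquad q:=\big((D-x)^2+y^2\big)p\in\mathcal H.
\]
Both polynomials have degree $d$ because $x\neq0$. By taking limits, we may assume that $p$ has simple zeros $r_1<\dots<r_d$. The function
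\[
S(t):=\frac{p'(t)}{p(t)}=\sum_{j=1}^d\frac1{t-r_j}
\]
takes every real value on each interval $(r_j,r_{j+1})$, every negative value on $(-\infty,r_1)$, and every positive value on $(r_d,\infty)$. So $S(t)=x$ has solutions $t_1<\dots<t_d$ with exactly one zero of $p$ between any two consecutive ones. These are $d$ real zeros of $(D-x)p$.

Next, $q/p=(S-x)^2+S'+y^2$. The Cauchy--Schwarz inequality gives
\[
\frac{q(t_i)}{p(t_i)}=y^2-\sum_{j=1}^d\frac1{(t_i-r_j)^2}\leq y^2-\frac{S(t_i)^2}d=y^2-\frac{x^2}d<0.
\]
The values $p(t_i)$ alternate in sign, and hence so do the values $q(t_i)$. Thus $q$ has at least $d-1$ real zeros. As $q$ is real of degree $d$, its last zero is real too. This proves the claim.

The hypothesis on $f$ excludes a zero at the origin. By Hadamard's theorem, $f$ is the locally uniform limit of the polynomials $f_N(z):=f(0)\prod_{|\rho|\leq N}(1-z/\rho)$. Pairing conjugate zeros, we see that $f_N$ is a nonzero real constant times a product of factors $z-x$ and $(z-x)^2+y^2$ covered by the claim. Starting from $X^d\in\mathcal H$ and applying the claim once for each factor, we obtain
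\[
f_N(D)X^d=\sum_{j=0}^d\binom djf_N^{(j)}(0)X^{d-j}\in\mathcal H.
\]
The leading coefficient is $f(0)\neq0$ for every $N$, so the limit $\sum_{j=0}^d\binom djf^{(j)}(0)X^{d-j}$ lies in $\mathcal H$. Reversing the order of the coefficients replaces the nonzero roots by their reciprocals, and the lemma follows. \qed

\section{Proof of Theorem \ref{thm:second}}\label{sec:second}

Let $n\geq2$ and $h:=2-x_n$. The proof of Theorem \ref{thm:main} shows that $J^{d,n}(X)$ is hyperbolic when $1\leq d\leq h/4$, so it is enough to prove that $h\gg n^2/(\log n)^4$. We replace the telescoping product by Gontcharoff's estimate for iterated integrals \cite{Gontcharoff}, a standard tool in work on the P\'olya--Wiman conjecture (see \cite{Kim90}). We apply it to the rightmost zeros and include its proof.

For $0\leq k<n$, let $z_k$ be a zero of $F^{(k)}$ with real part $x_k$. Consider the polygonal path with successive vertices $z_{n-1},\dots,z_1,z_0,1$. By Lemma \ref{lem:GL}, the real part is nondecreasing along the path, and $|\im(z_k)|\leq\sqrt h$. Its length $L$ therefore satisfies
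\begin{equation}\label{eq:length}
L\leq h+2n\sqrt h.
\end{equation}
Parametrize the path by arc length as $z(t)$ for $0\leq t\leq L$. Then $z_k=z(t_k)$ with $0=t_{n-1}\leq\dots\leq t_0\leq L$, and we put $t_n:=0$. Let $B$ be the maximum of $|F^{(n)}|$ on the path. We have
\begin{equation}\label{eq:Gont}
|F^{(k)}(z(t))|\leq\frac{B\,t^{n-k}}{(n-k)!}\qquad\text{for } 0\leq k\leq n \text{ and } t_k\leq t\leq L.
\end{equation}
This is clear for $k=n$. It follows for $k<n$ by downward induction, since $t_k\geq t_{k+1}$ and the vanishing of $F^{(k)}(z_k)$ gives $|F^{(k)}(z(t))|\leq\int_{t_k}^t|F^{(k+1)}(z(u))|\,du$.

Taking $k=0$ and $t=L$ in \eqref{eq:Gont}, we find that $F(1)\leq BL^n/n!$. If $L\leq R_n$, then the path lies in the disk $|z-1|\leq R_n$. Cauchy's estimate and \eqref{eq:growth} then give $B\leq n!\,C^nF(1)/R_n^n$, whence $L\geq R_n/C$. This bound is trivially true if $L>R_n$. By \eqref{eq:length},
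\[
h+2n\sqrt h\geq\frac{n^2}{C(\log n)^2}.
\]
One of the two terms on the left is at least half of the right side, and in either case $h\gg n^2/(\log n)^4$. \qed

\end{document}
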